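# WHY CAN ONE NOT ESTIMATE THE CONDITIONAL DISTRIBUTION OF POST-MODEL-SELECTION ESTIMATORS? A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Leeb and Pötscher proved that the distribution of a least-squares estimator, conditional on the model chosen from the same data, admits no locally uniformly consistent estimator. We give a short, self-contained proof of their theorem. After a triangular change of coordinates, it uses one observation on a Gaussian conditional probability, the pigeonhole principle and the Cauchy–Schwarz inequality. The three lower bounds of the theorem follow from a single stronger bound, which holds for all estimators and has the best possible constant. The argument also covers selection by AIC and related procedures.

**1. Introduction and overview.** When a regression model is chosen and fitted on one data set, the distribution of the resulting estimator depends on unknown parameters. Its large-sample behavior was studied by Sen [11] and Pötscher [9], and finite-sample formulae for the normal linear model were obtained in [3, 4, 5]. Leeb and Pötscher [6] asked whether this distribution, conditional on the selected model, can be estimated uniformly well. Their main result, Theorem 2.3 in [6], shows that it cannot when the model is chosen by "general-to-specific" testing. Their Theorem 3.1 extends this to other procedures. Parallel results are available for the unconditional distribution [8] and for model averaging [10].

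The one-regressor model shows the source of the difficulty. Suppose that the error variance is known to be one, that the regressor has squared length $n$, and that its coefficient is $\gamma/\sqrt n$. The data then reduce to one observation $Z+\gamma$, with $Z$ standard normal. If the regressor is retained when $|Z+\gamma|\ge c$, the conditional cumulative distribution function (c.d.f.) of the scaled estimation error is

$$
\Pr\bigl(Z\le t \bigm| |Z+\gamma|\ge c\bigr). \tag{1}
$$

This number varies with $\gamma$, and one observation cannot determine $\gamma$.

The proof of the general theorem in [6] imports the total variation limit of the conditional c.d.f. from [3] and the limits of the selection probabilities from [4]. It shows that the limiting c.d.f. is nonconstant in the local parameter (Proposition 4.4 and Lemmas D.1 and D.3 there). It then applies four general results on lower risk bounds from [7] to obtain an intermediate theorem, with separate arguments for consistent estimators and for the minimax constant. The related results in [8, 10] rest on the same mechanism, and we know of no shorter proof in the literature.

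The proof below uses none of these results. We place a large, fixed number $N$ of parameter points on a line segment of length $O(n^{-1/2})$, in such a way that the target values are distinct. An estimate can be close to at most one of these values, so the $N$ events of success are disjoint. One of them has probability at most $1/N$ under a reference distribution, and the Cauchy–Schwarz inequality keeps its probability small under its own parameter point. Since only finitely many points are involved, Slutsky's lemma supplies all the asymptotics.

Several ingredients are borrowed. The choice of conditioning event, the multivariate version of (1), and the idea of examining it as $|\gamma|\to\infty$ come from Appendices C and D of [6]. The reduction of other selection procedures to a single test comes from Appendix E of that paper. Lower bounds based on many hypotheses and second moments of likelihood ratios are standard; see [12], Theorem 2.6, and [2]. A related use of the Cauchy–Schwarz inequality appears in [1]. Our contribution is the direct argument assembled from these ingredients, together with the sharp constant that it yields.

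Section 2 states the result for general-to-specific testing, and Section 3 treats other procedures. Section 4 contains the matching upper bound and some remarks, and Section 5 concludes. Proofs are in the appendices, with Appendix A containing the entire proof of the main theorem. Throughout, inequalities between vectors are coordinatewise, $\|\cdot\|$ is the Euclidean norm, $e_p$ is the $p$th standard basis vector of the appropriate dimension, and $\Phi$ is the standard normal c.d.f.

**2. Results for "general-to-specific" model selection.** We adopt the framework of [6]. Let

$$
Y=X\theta+u,\qquad u\sim N(0,\sigma^2I_n), \tag{2}
$$

where $0<\sigma<\infty$, the $n\times P$ matrix $X$ is nonrandom of rank $P<n$, and $X'X/n$ converges to a positive definite matrix $Q$. Write $\mathbb P_{n,\theta,\sigma}$ for the distribution of $Y$. For $0\le p\le P$ put

$$
M_p=\{\theta\in\mathbf R^P:\theta_{p+1}=\dots=\theta_P=0\},
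$$

and let $\tilde\theta(p)\in M_p$ be the least-squares estimator in this model. Let $\hat\sigma^2=\|Y-X\tilde\theta(P)\|^2/(n-P)$. For a matrix $H$, we denote its first $p$ columns by $H[p]$ and its leading $p\times p$ block by $H[p:p]$. The test statistics are

$$
T_p=\frac{\sqrt n\,\tilde\theta_p(p)}{\hat\sigma\,\xi_{n,p}},\qquad
\xi_{n,p}=\bigl(e_p'(X[p]'X[p]/n)^{-1}e_p\bigr)^{1/2}\qquad(1\le p\le P).
$$

Fix a minimal order $\mathcal O$ with $0\le\mathcal O<P$, and critical values $c_p\in(0,\infty)$ for $\mathcal O<p\le P$. The selected order $\hat p$ is the largest $p>\mathcal O$ with $|T_p|\ge c_p$, or $\mathcal O$ if there is no such $p$. The post-model-selection estimator is $\tilde\theta=\tilde\theta(\hat p)$.

2.1. *The conditional distribution.* Let $A$ be a nonrandom $k\times P$ matrix of rank $k\ge1$, and define

$$
G_{n,\theta,\sigma}(t|p)=\mathbb P_{n,\theta,\sigma}\bigl(\sqrt nA(\tilde\theta-\theta)\le t\bigm|\hat p=p\bigr)\qquad(t\in\mathbf R^k,\ \mathcal O\le p\le P).
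$$

The quantity to be estimated is $G_{n,\theta,\sigma}(t|\hat p)$ at a fixed $t$. An estimator $\hat G_n$ is any real-valued measurable function of the data. Model selection affects the problem through the vectors

$$
C_\infty^{(p)}=A[p]\,Q[p:p]^{-1}e_p .
$$

Up to the factor $\sigma^2$, this is the limiting covariance of $\sqrt nA\tilde\theta(p)$ and $\sqrt n\tilde\theta_p(p)$.

2.2. *A performance limit and the impossibility theorem.* As in [6], assume that $C_\infty^{(p)}\ne0$ for some $p>\mathcal O$, and let $q^*$ be the largest such $p$. Put

$$
\kappa=\prod_{p=q^*+1}^P(2\Phi(c_p)-1)>0,
$$

an empty product being one. Fix $\theta\in M_{q^*-1}$, $0<\sigma<\infty$ and $t\in\mathbf R^k$, all arbitrary. The local worst-case error probability of an estimator is

$$
\mathrm{Err}_n(\hat G_n;\delta,\rho)=\sup_{\substack{\vartheta\in M_{q^*}\\ \|\vartheta-\theta\|<\rho/\sqrt n}}\mathbb P_{n,\vartheta,\sigma}\bigl(|\hat G_n-G_{n,\vartheta,\sigma}(t|\hat p)|>\delta\bigr).
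$$

THEOREM 2.1. *For each $\varepsilon\in(0,1)$ there are $\delta_0,\rho_0\in(0,\infty)$, depending only on $\varepsilon,t,Q,A,\sigma$ and $c_{q^*}$, such that*

$$
\liminf_{n\to\infty}\ \inf_{\hat G_n}\ \mathrm{Err}_n(\hat G_n;\delta_0,\rho_0)\ \ge\ (1-\varepsilon)\kappa, \tag{3}
$$

*the infimum being over all estimators.*

The next statement is Theorem 2.3 of [6]. Its three inequalities follow at once from (3) with $\varepsilon=2\Phi(c_{q^*})-1$.

COROLLARY 2.2 (Leeb and Pötscher). *Let $\pi_*=2(1-\Phi(c_{q^*}))\kappa$. There are $\delta_0,\rho_0\in(0,\infty)$, depending only on $t,Q,A,\sigma$ and $c_{q^*}$, with the following properties.*

(a) *If $\hat G_n-G_{n,\theta,\sigma}(t|\hat p)\to0$ in $\mathbb P_{n,\theta,\sigma}$-probability, then $\liminf_n\mathrm{Err}_n(\hat G_n;\delta_0,\rho_0)\ge\pi_*$.*

(b) $\liminf_n\inf_{\hat G_n}\mathrm{Err}_n(\hat G_n;\delta_0,\rho_0)>0$.

(c) $\sup_{\delta>0}\liminf_n\inf_{\hat G_n}\mathrm{Err}_n(\hat G_n;\delta,\rho_0)\ge\pi_*/2$.

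*Moreover, $\pi_*=\lim_n\mathbb P_{n,\theta,\sigma}(\hat p=q^*)$.*

Theorem 2.1 shows that both the consistency assumption in (a) and the factor $1/2$ in (c) can be dropped.

**3. Extension to AIC and other selection procedures.** Now let $\hat{\mathfrak r}$ be a measurable rule that selects a subset of the regressors in (2). The candidate subsets need not be nested, but they include the full set $\mathfrak r_{\rm full}$. Let $\bar\theta$ be the least-squares estimator in the selected model, and put

$$
K_{n,\theta,\sigma}(t|\mathfrak r)=\mathbb P_{n,\theta,\sigma}\bigl(\sqrt nA(\bar\theta-\theta)\le t\bigm|\hat{\mathfrak r}=\mathfrak r\bigr),
$$

with any convention when the conditioning event has probability zero. Let $T^{(j)}$ be the $t$-statistic for the hypothesis $\theta_j=0$ in the full model. The only property of the rule that we need is

$$
\mathbb P_{n,\theta,\sigma}\bigl(\{\hat{\mathfrak r}=\mathfrak r_{\rm full}\}\,\triangle\,\{|T^{(j)}|\ge c\}\bigr)\to0, \tag{4}
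$$

where $\triangle$ is the symmetric difference.

THEOREM 3.1. *Suppose that $AQ^{-1}e_j\neq0$, that $\theta_j=0$, and that* (4) *holds at $(\theta,\sigma)$ for some $c\in(0,\infty)$. For each $t\in\mathbf R^k$ and $\varepsilon\in(0,1)$ there are $\delta_0,\rho_0\in(0,\infty)$, depending only on $\varepsilon,t,Q,A,\sigma$ and $c$, such that*

$$
\liminf_{n\to\infty}\ \inf_{\hat K_n}\ \sup_{\|\vartheta-\theta\|<\rho_0/\sqrt n}\mathbb P_{n,\vartheta,\sigma}\bigl(|\hat K_n-K_{n,\vartheta,\sigma}(t|\hat{\mathfrak r})|>\delta_0\bigr)\ \ge\ 1-\varepsilon,
$$

*the infimum being over all estimators. Moreover, $\mathbb P_{n,\theta,\sigma}(\hat{\mathfrak r}=\mathfrak r_{\rm full})\to2(1-\Phi(c))$.*

Condition (4) is part of condition (24) in [6]. Hence the choice $\varepsilon=2\Phi(c)-1$ gives all of Theorem 3.1 in that paper. As noted there, AIC satisfies the condition with $c=\sqrt2$ when $\theta_j$ is the only zero coordinate of $\theta$ and the model omitting just the $j$th regressor is a candidate.

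**4. Further results.**

4.1. *Sharpness of the lower bound.* Let $\hat\Phi_n$ be the c.d.f. of $N(0,\hat\sigma^2A(X'X/n)^{-1}A')$, the usual normal approximation in the full model.

PROPOSITION 4.1. *In the setting of Section* 2.2, *for every $\delta>0$,*

$$
\limsup_{n\to\infty}\ \sup_{\vartheta\in M_{q^*}}\mathbb P_{n,\vartheta,\sigma}\bigl(|\hat\Phi_n(t)-G_{n,\vartheta,\sigma}(t|\hat p)|>\delta\bigr)\le\kappa .
$$

Together with Theorem 2.1, this gives

$$
\sup_{\delta,\rho>0}\ \liminf_{n\to\infty}\ \inf_{\hat G_n}\ \mathrm{Err}_n(\hat G_n;\delta,\rho)=\kappa .
$$

4.2. *Remarks.*

REMARK 4.2. The proof of (3) counts only errors made on the event $\{\hat p=q^*\}$, whose probability is at most $\kappa+o(1)$. If the error probability is evaluated conditionally on this event, the lower bound therefore becomes $1-\varepsilon$.

REMARK 4.3. Adjoining an independent randomization variable to the data does not change the likelihood ratios. The proofs thus apply as they stand to randomized estimators, including those based on resampling.

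REMARK 4.4. Like the theorems in [6], ours assert the existence of $\delta_0$ and $\rho_0$ and do not optimize them. For consistent estimators, the argument in [6] may allow a much larger $\delta_0$ than the one constructed here.

**5. Conclusion.** The impossibility theorem can be proved along a single line in the parameter space. On a segment of length $O(n^{-1/2})$, the limiting conditional c.d.f. takes infinitely many values, while the likelihood ratios have bounded second moments. These two facts give the lower bounds for consistent and for arbitrary estimators together, and they lead to the optimal constant.

## APPENDIX A: PROOFS FOR SECTION 2

LEMMA A.1. *Let $Z\sim N(0,I_P)$, let $B$ be a $k\times P$ matrix of rank $k$ whose $q$th column is nonzero, and let $c>0$ and $t\in\mathbf R^k$. Put*

$$
\pi(\gamma)=\Pr(|Z_q+\gamma|\ge c),\qquad g(\gamma)=\Pr\bigl(BZ\le t\bigm||Z_q+\gamma|\ge c\bigr).
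$$

*For each $\eta>0$ there is a compact interval on which $\pi\ge1-\eta$ and $g$ takes infinitely many values.*

PROOF. Since $B$ has rank $k$, the number $m=\Pr(BZ\le t)$ is positive. The function $g$ is continuous. As $|\gamma|\to\infty$, we have $\pi(\gamma)\to1$ and hence $g(\gamma)\to m$. With $h(\gamma)=\Pr(BZ\le t\mid |Z_q+\gamma|<c)$,

$$
m=\pi(\gamma)g(\gamma)+(1-\pi(\gamma))h(\gamma),\qquad 0<\pi(\gamma)<1. \tag{5}
$$

Choose $i$ with $B_{iq}\ne0$. Keeping only the $i$th inequality in $BZ\le t$, and using the independence of the coordinates of $Z$, we get

$$
h(\gamma)\le\Pr\Bigl(\sum_{l\ne q}B_{il}Z_l\le t_i+B_{iq}\gamma+c|B_{iq}|\Bigr)\longrightarrow0\qquad\text{as }B_{iq}\gamma\to-\infty .
$$

So there is a half-line on which $h<m$ and $\pi\ge1-\eta$. By (5), $g>m$ on this half-line. Since $g$ tends to $m$ along it, $g$ takes different values at two of its points. By the intermediate value theorem, the interval between these points has the required properties. $\square$

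PROOF OF THEOREM 2.1. Write $q=q^*$ and $c=c_q$.

*Step 1: Coordinates.* By Gram–Schmidt, $X/\sqrt n=V_nR_n$, where $V_n'V_n=I_P$ and $R_n$ is upper triangular with positive diagonal. Thus $R_n$ is the Cholesky factor of $X'X/n$, and it converges to the Cholesky factor $R$ of $Q=R'R$. Put

$$
W=V_n'Y/\sigma,\qquad s_n=\hat\sigma/\sigma,\qquad B_n=\sigma AR_n^{-1},\qquad B=\sigma AR^{-1}.
$$

Under $\mathbb P_{n,\vartheta,\sigma}$ we have $W=Z+\sqrt nR_n\vartheta/\sigma$, where $Z\sim N(0,I_P)$ is independent of $s_n$. Also $(n-P)s_n^2\sim\chi^2_{n-P}$, so $s_n\to1$ in probability.

Let $\Pi_p$ be the orthogonal projection onto $M_p$. The estimator $\tilde\theta(p)$ minimizes $\|\sigma W-\sqrt nR_nx\|$ over $x\in M_p$, and $R_nM_p=M_p$. Therefore $\sqrt n\tilde\theta(p)=\sigma R_n^{-1}\Pi_pW$. By triangularity, the $p$th coordinate of this vector is $\sigma W_p/(R_n)_{pp}$, and $\xi_{n,p}=1/(R_n)_{pp}$. Hence

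$$
T_p=W_p/s_n,\qquad\text{and}\qquad\sqrt nA(\tilde\theta(p)-\vartheta)=B_n\Pi_pZ\quad\text{if }\vartheta\in M_p. \tag{6}
$$

(In particular, every candidate order is selected with positive probability.) Triangularity also gives

$$
C_\infty^{(p)}=A[p]\,R[p:p]^{-1}e_p/R_{pp}=Be_p/(\sigma R_{pp}).
$$

So the $q$th column is the last nonzero column of the rank $k$ matrix $B$. It follows that $B_n\Pi_q\to B$ and that $BZ$ is independent of $(Z_{q+1},\dots,Z_P)$. Let $\pi$ and $g$ be the functions in Lemma A.1 for this $B$.

*Step 2: A line of alternatives.* For $\gamma\in\mathbf R$, let

$$
\vartheta_n(\gamma)=\theta+\gamma\sigma R_n^{-1}e_q/\sqrt n\in M_q,\qquad 
\mathbb P_n^\gamma=\mathbb P_{n,\vartheta_n(\gamma),\sigma},\qquad 
g_n(\gamma)=G_{n,\vartheta_n(\gamma),\sigma}(t|q).
$$

Since $\theta\in M_{q-1}$, under $\mathbb P_n^\gamma$ we have $W_q=Z_q+\gamma$, and $W_p=Z_p$ for $p>q$. Consider the events

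$$
D_n=\{\hat p\le q\}=\{|W_p|<c_ps_n\text{ for all }p>q\},\qquad 
S_n=\{\hat p=q\}=D_n\cap\{|W_q|\ge cs_n\},
$$

and put $\kappa_n=\mathbb P_n^0(D_n)$. By (6), Slutsky's lemma and the independence just noted, for each fixed $\gamma$,

$$
\kappa_n\to\kappa,\qquad \mathbb P_n^\gamma(S_n)\to\kappa\pi(\gamma),\qquad 
g_n(\gamma)=\frac{\mathbb P_n^\gamma(\{B_n\Pi_qZ\le t\}\cap S_n)}{\mathbb P_n^\gamma(S_n)}\to g(\gamma). \tag{7}
$$

The boundaries of the limiting events have probability zero, because every coordinate of $Z$ and of $BZ$ is a nondegenerate normal variable.

Passing from $\mathbb P_n^0$ to $\mathbb P_n^\gamma$ shifts the mean of $Y$ by $\gamma\sigma V_ne_q$, so the likelihood ratio is $\exp(\gamma W_q-\gamma^2/2)$. Under $\mathbb P_n^0$ it has second moment $e^{\gamma^2}$ and is independent of $D_n$. The Cauchy–Schwarz inequality now gives

$$
\mathbb P_n^\gamma(E)\le\bigl(e^{\gamma^2}\kappa_n\,\mathbb P_n^0(E)\bigr)^{1/2}\qquad\text{for every event }E\subseteq D_n. \tag{8}
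$$

*Step 3: Pigeonhole.* Let $J$ be the interval from Lemma A.1 for $\eta=\varepsilon/2$, and let $b=\max_{\gamma\in J}|\gamma|$. Choose an integer $N\ge4e^{b^2}/\varepsilon^2$ and points $\gamma_1,\dots,\gamma_N\in J$ at which $g$ has distinct values. Set

$$
\delta_0=\tfrac13\min_{i\ne l}|g(\gamma_i)-g(\gamma_l)|,\qquad \rho_0=1+b\sigma\|R^{-1}e_q\| .
$$

These choices involve only $\varepsilon,t,Q,A,\sigma$ and $c$. For all large $n$, every $\vartheta_n(\gamma_i)$ is at distance less than $\rho_0/\sqrt n$ from $\theta$, and by (7) the numbers $g_n(\gamma_i)$ are more than $2\delta_0$ apart.

Fix such an $n$ and any estimator $\hat G_n$. The events

$$
E_i=S_n\cap\{|\hat G_n-g_n(\gamma_i)|\le\delta_0\},\qquad i=1,\dots,N,
$$

are disjoint subsets of $D_n$. Hence $\mathbb P_n^0(E_i)\le\kappa_n/N$ for some $i$, and for this $i$ inequality (8) yields $\mathbb P_n^{\gamma_i}(E_i)\le\kappa_n\varepsilon/2$. When the parameter is $\vartheta_n(\gamma_i)$, the target equals $g_n(\gamma_i)$ on $S_n$, so the error exceeds $\delta_0$ on $S_n\setminus E_i$. Consequently,

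$$
\mathrm{Err}_n(\hat G_n;\delta_0,\rho_0)\ \ge\ \min_{1\le l\le N}\mathbb P_n^{\gamma_l}(S_n)-\kappa_n\varepsilon/2 .
$$

The right-hand side does not involve the estimator. By (7), its limit is at least $\kappa(1-\varepsilon/2)-\kappa\varepsilon/2=(1-\varepsilon)\kappa$. $\square$

PROOF OF COROLLARY 2.2. For $\varepsilon=2\Phi(c_{q^*})-1$, the right-hand side of (3) is $\pi_*>0$, which gives (a)–(c). The last assertion is (7) with $\gamma=0$. $\square$

## APPENDIX B: PROOFS FOR SECTIONS 3 AND 4

PROOF OF THEOREM 3.1. Permute the coordinates of $\theta$ and the columns of $X$ and $A$ so that $j=P$. Then $T^{(j)}=T_P$ and $C_\infty^{(P)}=AQ^{-1}e_P\ne0$. Apply Steps 1 and 2 above with $\mathcal O=P-1$ and $c_P=c$. Here $q=P$, the event $D_n$ is the whole sample space, and $\kappa_n=\kappa=1$.

Let $S_n'=\{\hat{\mathfrak r}=\mathfrak r_{\rm full}\}$. By (4) and (8), $\mathbb P_n^\gamma(S_n\triangle S_n')\to0$ for every $\gamma$. Since $\bar\theta=\tilde\theta(P)$ on $S_n'$, the limits in (7) remain true with $S_n'$ in place of $S_n$ and $K_{n,\vartheta_n(\gamma),\sigma}(t|\mathfrak r_{\rm full})$ in place of $g_n(\gamma)$. Step 3, with the same replacements, gives the lower bound. The case $\gamma=0$ gives the limit of the selection probability. To make the constants independent of $j$, take the smallest $\delta_0$ and the largest $\rho_0$ over the finitely many $j$ with $AQ^{-1}e_j\ne0$. $\square$

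PROOF OF PROPOSITION 4.1. We use the notation of Appendix A. Let $\vartheta\in M_q$ and $p>q$. By (6),

$$
G_{n,\vartheta,\sigma}(t|p)=\Pr\bigl(B_n\Pi_pZ\le t\bigm||Z_p|\ge c_ps_n,\ |Z_r|<c_rs_n\text{ for all }r>p\bigr).
$$

This does not depend on $\vartheta$. It converges to $m=\Pr(BZ\le t)$, because $B_n\Pi_p\to B$ and $BZ$ is independent of $(Z_p,\dots,Z_P)$. Next, $\hat\Phi_n$ is the c.d.f. of $N(0,s_n^2B_nB_n')$. So the distribution of $\hat\Phi_n(t)$ does not depend on $\vartheta$ either, and $\hat\Phi_n(t)\to m$ in probability.

The probability that $\hat p>q$ and the error exceeds $\delta$ therefore tends to zero uniformly over $M_q$. The remaining event $\{\hat p\le q\}$ has probability $\kappa_n$ for every $\vartheta\in M_q$, and $\kappa_n\to\kappa$. $\square$
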